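\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[shortlabels]{enumitem}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{hyp}[thm]{Hypothesis}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cA}{\mathscr{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\Ob}{\overline{\Omega}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\mo}{mo}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\diag}{diag}
\renewcommand{\Re}{\operatorname{Re}}

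\begin{document}

\title[Nonlocal Robin boundary conditions of critical order]{Diffusion with nonlocal Robin boundary conditions of critical order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study an elliptic operator in divergence form on a bounded Lipschitz set $\Omega\subset\R^d$, $d\geq2$, under the boundary condition
\[
\partial_\nu u(z)+\beta(z)u(z)=\int\big(u(x)-u(z)\big)\,\mu(z)(\mathrm{d}x).
\]
The measures $\mu(z)$ may be infinite, complex and mutually singular, and they depend only measurably on $z$. Our assumption is that the moment $\int|x-z|^s|\mu(z)|(\mathrm{d}x)$ belongs to the scale invariant space $L^{(d-1)/(1-s)}(\partial\Omega)$, with uniform integrability if $s=1$. We obtain a holomorphic strong Feller semigroup for $0<s\leq1$ in the case of the Laplacian. For measurable coefficients the range is $0<s<1$ if $d=2$ and $0<s\leq\frac12$ if $d\geq3$. Counterexamples show that the integrability exponent and all three ranges are optimal.
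\end{abstract}

\subjclass[2020]{47D07, 60J35, 35J25}
\keywords{Diffusion process, non-local boundary condition, holomorphic semigroup}

\maketitle

\section{Introduction}

A diffusing particle that reaches the boundary of its domain may be reflected, may be killed, or may jump. The boundary conditions which express this behavior go back to Feller \cite{feller} in one dimension and to Ventsel' \cite{ventcel} in several dimensions. In their classification the jump measure need not be finite: small jumps are restricted only by a moment condition. Arendt, Kunkel and Kunze \cite{akk} proved that reflection combined with jumps leads to a holomorphic strong Feller semigroup even if the domain is merely Lipschitz and the coefficients are merely measurable. In their theorem the jump measures are finite, they are all absolutely continuous with respect to a single finite measure, and their norms belong to $L^p(\partial\Omega)$ for some $p>d-1$, $p\geq2$.

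In this article we dispense with finiteness and with the dominating measure, and we determine exactly which $L^p$-conditions on the moments ensure generation.

Let $d\geq2$ and put $n:=d-1$. Let $\Omega\subset\R^d$ be bounded and open with Lipschitz boundary $\Gamma$ and surface measure $\sigma$. We write $\Omega(y,r):=\Omega\cap B(y,r)$ and $\Gamma(y,r):=\Gamma\cap B(y,r)$. Consider
\begin{align*}
\cA u&:=-\dv(a\nabla u+\mathbf{b}u)+\mathbf{c}\cdot\nabla u+d_0u,\\
\mathfrak{a}[u,v]&:=\int_\Omega(a\nabla u+\mathbf{b}u)\cdot\nabla v+(\mathbf{c}\cdot\nabla u+d_0u)v\dd x,
\end{align*}
where all coefficients are real, bounded and measurable. The matrix $a$ is uniformly elliptic, but need not be symmetric.

A \emph{jump kernel} assigns to each $z\in\Gamma$ a complex Radon measure $\mu(z)$ on $\Ob\setminus\{z\}$, possibly of infinite total variation, such that $z\mapsto\mu(z)(F\setminus B(z,\eps))$ is measurable for all Borel sets $F\subset\Ob$ and all $\eps>0$. Its \emph{moment of order $s$} is
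\[
m_s(z):=\int|x-z|^s\,|\mu(z)|(\mathrm{d}x).
\]
Our boundary condition reads
\begin{equation}\label{eq.bc}
\partial_\nu u+\beta u=\Phi u,\qquad\text{where}\quad\Phi u(z):=\int\big(u(x)-u(z)\big)\,\mu(z)(\mathrm{d}x).
\end{equation}
It is understood almost everywhere on $\Gamma$ and includes the absolute convergence of the integral.

\begin{hyp}\label{h.mu}
The complex-valued function $\beta$ belongs to $L^{p_0}(\Gamma)$ for some $p_0>d-1$. We are given $s\in(0,1]$ and a jump kernel $\mu$ with
\[
m_s\in L^{\frac{d-1}{1-s}}(\Gamma).
\]
For $s=1$ this means $m_1\in L^\infty(\Gamma)$, and in this case we also require
\begin{equation}\label{eq.ui}
\lim_{\eps\to0}\ \operatorname*{ess\,sup}_{z\in\Gamma}\int_{B(z,\eps)}|x-z|\,|\mu(z)|(\mathrm{d}x)=0.
\end{equation}
\end{hyp}

In \cite{akk} the conormal derivative lies in $L^p(\Gamma)$ with $p>d-1$. For infinite measures we work in a larger class.

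\begin{defn}\label{d.Y}
Let $u\in H^1(\Omega)$ with $\cA u\in L^2(\Omega)$ and let $h\in L^1(\Gamma)$. We write $\partial_\nu u=h$ if
\[
\mathfrak{a}[u,v]=\int_\Omega(\cA u)v\dd x+\int_\Gamma hv\dd\sigma\qquad\text{for all }v\in H^1(\Omega)\cap C(\Ob).
\]
For $K\geq2$ let $\cW_K$ be the cone of all integrable $\omega\colon\Gamma\to[0,\infty]$ with
\begin{equation}\label{eq.weight}
r^{-n}\int_{\Gamma(y,r)}\omega\dd\sigma\leq K\Big(1+\frac{|y-z|}{r}\Big)^{1-1/K}\omega(z)\qquad(y,z\in\Gamma,\ r>0).
\end{equation}
Let $Y_K$ be the vector space of all measurable $h$ such that $|h|\leq\omega$ almost everywhere for some $\omega\in\cW_K$. These spaces increase with $K$. Their union is denoted by $Y$.
\end{defn}

We will see in Section \ref{s.prelim} that $Y$ contains $L^p(\Gamma)$ for every $p>d-1$, and that $Y=\bigcup_{p>1}L^p(\Gamma)$ if $d=2$. We put
\[
D:=\{u\in H^1(\Omega)\cap C(\Ob):\cA u\in L^\infty(\Omega),\ \partial_\nu u\in Y\}
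\]
and define the operator $A_{\beta,\mu}$ on $L^\infty(\Omega)$ by
\[
D(A_{\beta,\mu}):=\{u\in D:u\text{ satisfies \eqref{eq.bc}}\},\qquad A_{\beta,\mu}u:=-\cA u.
\]
We also need the \emph{truncated kernels} $\mu_k$, $k\in\N$. If $m_s(z)\leq k$, then $\mu_k(z)$ is the restriction of $\mu(z)$ to the complement of $B(z,1/k)$. Otherwise $\mu_k(z):=0$. Thus $\|\mu_k(z)\|\leq k^2$.

\begin{thm}\label{t.main}
Assume Hypothesis \ref{h.mu} and one of the following conditions.
\begin{enumerate}[\upshape(i)]
\item $\cA=-\Delta$;
\item $d=2$ and $s<1$;
\item $s\leq\frac12$.
\end{enumerate}
Then $A_{\beta,\mu}$ generates a holomorphic semigroup $T_{\beta,\mu}$ on $L^\infty(\Omega)$, consisting of compact strong Feller operators. The part of $A_{\beta,\mu}$ in $C(\Ob)$ generates the restriction of $T_{\beta,\mu}$ to that space, and this restriction is strongly continuous. Moreover:
\begin{enumerate}[\upshape(a)]
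\item The angle of holomorphy is at least that of the Neumann semigroup $T_{0,0}$. For the Laplacian it is $\pi/2$.
\item For every $t>0$ we have $T_{\beta,\mu_k}(t)\to T_{\beta,\mu}(t)$ in operator norm as $k\to\infty$.
\item If $\beta$ is real and all $\mu(z)$ are positive, then $T_{\beta,\mu}$ is positive. If in addition $\cA=-\Delta$ and $\beta\geq0$, then it is sub-Markovian.
\end{enumerate}
\end{thm}

For $d\geq2$ this contains \cite[Theorems 1.3 and 5.1]{akk}. Indeed, if $\|\mu(\cdot)\|\in L^p(\Gamma)$ with $p>d-1$, then the condition $\partial_\nu u+\beta u=\int u\dd\mu(z)$ studied there is \eqref{eq.bc} with $\beta-\mu(\cdot)(\Ob)$ in place of $\beta$. Hypothesis \ref{h.mu} holds for all small $s>0$, and the requirement $\partial_\nu u\in Y$ is automatic. In general that requirement cannot be left out, see Example \ref{ex.Y}. By (b), the realization it selects is the one obtained by approximation with bounded kernels.

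Among the kernels now admitted are $\mu(z)=\delta_{\varphi(z)}$ for an arbitrary Borel map $\varphi\colon\Gamma\to\Omega$, and every kernel with $|\mu(z)|(\mathrm{d}x)\leq C|x-z|^{-d-\gamma}\dd x$. Here any $\gamma<\frac12$ is allowed, and any $\gamma<1$ for the Laplacian or in the plane.

As $\Gamma$ has finite measure and $\Omega$ is bounded, for the Laplacian Theorem \ref{t.main} covers all kernels with $m_s\in L^p(\Gamma)$ and $s+(d-1)/p\leq1$, except at the two ends $(s,p)=(0,d-1)$ and $(1,\infty)$ of the critical line. At the second end it requires \eqref{eq.ui}. Our next result shows that no restriction on the exponents can be removed.

\begin{thm}\label{t.sharp}
Let $\Omega$ be a half ball and $\beta=0$.
\begin{enumerate}[\upshape(a)]
\item Let $\cA=-\Delta$, $s\geq0$ and $1\leq p\leq\infty$. If $s+(d-1)/p>1$, or if $(s,p)$ equals $(0,d-1)$ or $(1,\infty)$, then there is a jump kernel with $m_s\in L^p(\Gamma)$ such that $A_{0,\mu}$ does not generate a semigroup on $L^\infty(\Omega)$.
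\item Let $d\geq3$ and $\frac12<s\leq1$, or let $d=2$ and $s=1$. Then there are an operator $\cA=-\dv a\nabla$ with symmetric $a$ and a kernel satisfying Hypothesis \ref{h.mu}, even with bounded $m_s$, such that $A_{0,\mu}$ does not generate a semigroup on $L^\infty(\Omega)$.
\end{enumerate}
In both cases generation fails for every realization of $-\cA$ whose domain contains all $u\in D(A_{0,\mu})$ with bounded conormal derivative.
\end{thm}

The measures in these examples are not positive. Proposition \ref{p.fork} shows that the critical line is also optimal for positive measures. We do not decide whether positivity permits larger values of $s$ in (ii) and (iii).

Let us relate these results to earlier work. Feller semigroups with infinite boundary jump measures have been constructed by Sato and Ueno \cite{su}, Bony, Courr\`ege and Priouret \cite{bcp}, Taira \cite{taira}, and Galakhov and Skubachevski\u{\i} \cite{gs}. These authors consider positive measures, smooth domains and regular coefficients. On the other hand, they allow tangential diffusion and viscosity, which we do not treat. On Lipschitz domains, non-local Robin conditions defined by forms were studied in \cite{gmno}. More recently, Gl\"uck and Mui \cite{gm} and Schwerdt \cite{schwerdt} proved ultracontractivity for classes of bounded boundary operators on $L^2(\Gamma)$, Kunze, Mui and Plo\ss{} \cite{kmp} treated non-local Wentzell--Robin conditions, and ter Elst and Wong \cite{ew} obtained kernel estimates for local Robin conditions with bounded complex $\beta$. Our kernels may involve point evaluations and need not define a form on $H^1(\Omega)$. The closest result that we know of thus remains that of \cite{akk}.

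As in \cite{akk}, and following Greiner \cite{greiner}, we regard $\Phi$ as a perturbation of the boundary condition. Here, however, $\Phi$ is unbounded on $C(\Ob)$, and its order $s$ may exceed the H\"older exponent of solutions to the Neumann problem. The proof rests on two facts. First, these solutions are H\"older continuous of order $s$ at \emph{almost every} boundary point, with a sufficiently integrable constant. Second, a majorant of $\partial_\nu u$ in the sense of Definition \ref{d.Y} can be halved repeatedly until it drops out of the estimate. Our maximal functions are modelled on those of Calder\'on and Scott \cite{cs} and of Peetre \cite{peetre}, and we produce weights by the method of Coifman and Rochberg \cite{cr}.

Section \ref{s.prelim} collects the known results that we use. The two facts just mentioned are proved in Sections \ref{s.local} and \ref{s.apriori}. Section \ref{s.gen} contains the proof of Theorem \ref{t.main} and Section \ref{s.sharp} the counterexamples. The coefficients needed for Theorem \ref{t.sharp}(b) are constructed in the appendix.

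\section{Preliminaries}\label{s.prelim}

The letters $C,c$ denote positive constants which may change from line to line. They never depend on the points, radii and functions being estimated. The number $r_0\in(0,1]$ is small enough, depending on $\Omega$, for the boundary balls of radius comparable to $r\leq r_0$ used below to lie in Lipschitz charts. For functions on $\Gamma$ we abbreviate $\|\cdot\|_q:=\|\cdot\|_{L^q(\Gamma)}$.

\subsection{The Neumann semigroup}
Semigroups on $L^\infty(\Omega)$ are not assumed to be strongly continuous at $0$; see \cite[Sections 3.2 and 3.7]{abhn} and \cite[Section 2]{akk}. Every generator $A$ satisfies $\|\lambda R(\lambda,A)\|\leq C$ for large real $\lambda$. An operator generates a holomorphic semigroup of angle $\theta_0$ if and only if for each $\theta<\theta_0$ this bound holds on a set of the form
\[
\Sigma_\theta(R):=\{\lambda\in\mathbb{C}:|\arg\lambda|\leq\tfrac\pi2+\theta,\ |\lambda|\geq R\}.
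\]
The semigroup then restricts to a strongly continuous semigroup on $\overline{D(A)}$, generated by the part of $A$ in this space. An operator on $L^\infty(\Omega)$ is \emph{strong Feller} if it has values in $C(\Ob)$ and maps bounded, almost everywhere convergent sequences to sequences which converge pointwise to the image of the limit.

Put $A_N:=A_{0,0}$. By \cite[Theorem 4.10]{akk}, $A_N$ generates a holomorphic semigroup of compact operators on $L^\infty(\Omega)$ which is strongly continuous on $C(\Ob)$. The same applies to the operator associated with the transposed form. By \cite[Theorem 1.1]{ew} the semigroup has a kernel $g_t\in C(\Ob\times\Ob)$ with Gaussian bounds. In fact,
\begin{equation}\label{eq.gauss}
|g_t(x,y)|+t|\partial_tg_t(x,y)|\leq Ct^{-d/2}e^{-c|x-y|^2/t}\qquad(0<t\leq1).
\end{equation}
To bound the derivative, note that holomorphy gives $|\partial_t^2g_t|\leq Ct^{-d/2-2}$, and apply Landau's interpolation inequality on $[t,2t]$.

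\subsection{Maximal functions and weights}
We have $\sigma(\Gamma(y,r))\asymp r^n$ and $|\Omega(y,r)|\asymp r^d$ for $y\in\Gamma$ and $r\leq2\diam\Omega$. Consequently, the centered Hardy--Littlewood operator $M$ on $\Gamma$ is of weak type $(1,1)$ and bounded on $L^q(\Gamma)$ for $q>1$. For $0<s<1$ the Riesz potential
\[
Ih(z):=\int_\Gamma|z-y|^{1-s-n}|h(y)|\dd\sigma(y)
\]
is bounded from $L^q(\Gamma)$ to $L^b(\Gamma)$ if $1<q\leq b<\infty$ and $\frac1b=\frac1q-\frac{1-s}{n}$; see \cite[Chapters 2 and 3]{heinonen}. Hence, for $0<s\leq1$, so is
\[
M_{1-s}h(z):=\sup_{r>0}r^{1-s-n}\int_{\Gamma(z,r)}|h|\dd\sigma.
\]

Every $\omega\in\cW_K$ is a Muckenhoupt $A_1$-weight, with a constant controlled by $K$. It therefore satisfies the reverse H\"older inequality \cite[Chapter I]{st}: there is $q_K>1$ such that for $1<q\leq q_K$
\begin{equation}\label{eq.rh}
r^{-n/q}\|\omega\|_{L^q(\Gamma(y,r))}\leq C_Kr^{-n}\int_{\Gamma(y,r)}\omega\dd\sigma\qquad(r\leq2\diam\Omega).
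\end{equation}

\begin{lem}\label{l.cr}
Let $1\leq q<p\leq\infty$ and $f\in L^p(\Gamma)$. Put $\tilde f:=(M|f|^p)^{1/p}$, or $\tilde f:=\|f\|_\infty$ if $p=\infty$. Then $|f|\leq\tilde f$ almost everywhere and
\[
r^{-n/q}\|\tilde f\|_{L^q(\Gamma(y,r))}\leq C\big(1+|y-z|/r\big)^{n/p}\tilde f(z)\qquad(y,z\in\Gamma,\ r>0).
\]
\end{lem}

\begin{proof}
We may assume $p<\infty$. Let $S:=\sup_{t\geq r}t^{-n}\int_{\Gamma(y,2t)}|f|^p\dd\sigma$. On $\Gamma(y,r)$ we have $M|f|^p\leq M(|f|^p\one_{\Gamma(y,2r)})+CS$. Since $q/p<1$, Kolmogorov's inequality bounds the left-hand side by $CS^{1/p}$. Finally, $S\leq C(1+|y-z|/r)^nM|f|^p(z)$.
\end{proof}

Taking $q=1$ shows that $L^p(\Gamma)\subset Y$ for $p>n$. Together with \eqref{eq.rh} this gives $Y=\bigcup_{p>1}L^p(\Gamma)$ if $d=2$.

\subsection{The Neumann problem for the Laplacian}
Let $\langle v\rangle_{z,t}$ be the mean of $v$ over $\Omega(z,t)$ and let
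\[
\mo(v;z,t):=\big\langle|v-\langle v\rangle_{z,t}|\big\rangle_{z,t}
\]
be the mean oscillation. For $z\in\Gamma$ and $t\leq r_0$, Poincar\'e's inequality gives
\begin{equation}\label{eq.poincare}
\mo(v;z,t)\leq Ct^{1-d}\int_{\Omega(z,Ct)}|\nabla v|\dd x.
\end{equation}

We use the theorem of Jerison and Kenig \cite{jk} and Dahlberg and Kenig \cite{dk} in the following form. If $w\in H^1(\Omega)$ is harmonic, $\partial_\nu w\in L^2(\Gamma)$ and $1<q\leq2$, then the nontangential maximal function of the gradient, taken over truncated cones, satisfies
\begin{equation}\label{eq.dk}
\|(\nabla w)^{\mathrm{nt}}\|_q\leq C\|\partial_\nu w\|_q.
\end{equation}
This is usually stated for $d\geq3$ and connected boundary. The general case follows by applying it on the product of each component of $\Omega$ with an interval.

For a function $F$ on $\Omega$ put $I_\Omega F(z):=\int_\Omega|z-x|^{-n}|F(x)|\dd x$.

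\begin{lem}\label{l.dk}
Let $1<q\leq2$ and let $w\in H^1(\Omega)$ with $\Delta w\in L^2(\Omega)$ and $\partial_\nu w\in L^2(\Gamma)$. Then
\[
\Big\|\sup_{t\leq r_0}t^{-1}\mo(w;\cdot,t)\Big\|_q\leq C\big(\|\partial_\nu w\|_q+\|I_\Omega\Delta w\|_q\big).
\]
\end{lem}

\begin{proof}
Write $w=w_1+w_2$, where $w_1\in H^2_{\mathrm{loc}}(\R^d)$ is the Newtonian potential with $\Delta w_1=\one_\Omega\Delta w$. The trace of $|\nabla w_1|$ at $z\in\Gamma$ and its means over all balls centered at $z$ are at most $CI_\Omega\Delta w(z)$. The function $w_2$ is harmonic. Integration along vertical segments in a chart gives $t^{-d}\int_{\Omega(z,Ct)}|\nabla w_2|\leq CM((\nabla w_2)^{\mathrm{nt}})(z)$. Now use \eqref{eq.poincare} and \eqref{eq.dk}.
\end{proof}

\section{Local Neumann boundary conditions}\label{s.local}

In Sections \ref{s.local}--\ref{s.gen} the assumptions of Theorem \ref{t.main} are in force. We put $p:=n/(1-s)\in(n,\infty]$ and denote the conjugate exponent by $p'$. For $v\in C(\Ob)$ and $z\in\Gamma$ let
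\[
v^*_r(z):=\sup_{0<t\leq r}t^{-s}\osc_{\Omega(z,t)}v,\qquad v^\#_r(z):=\sup_{0<t\leq r}t^{-s}\mo(v;z,t).
\]
If the supremum extends over all $t>0$ we write $v^*$ and $v^\#$. Note that
\[
|v(x)-v(z)|\leq|x-z|^sv^*(z),\qquad\text{whence}\qquad|\Phi v|\leq m_sv^*.
\]
Local estimates will be expressed by the seminorm
\[
E(v;y,r):=\mo(v;y,3r)+r\langle|v|\rangle_{y,3r}+r^2\|\cA v\|_{L^\infty(\Omega(y,3r))}.
\]

\begin{lem}\label{l.dg}
There is $\alpha_0\in(0,1)$ with the following property. Let $y\in\Gamma$, $r\leq r_0$ and $v\in D$ with $\partial_\nu v=0$ on $\Gamma(y,3r)$. Then
\[
\|v-\langle v\rangle_{y,3r}\|_{L^\infty}+r^{\alpha_0}[v]_{C^{\alpha_0}}+r^{1-d/2}\|\nabla v\|_{L^2}\leq CE(v;y,r),
\]
where the norms and the H\"older seminorm on the left are taken over $\Omega(y,2r)$.
\end{lem}

\begin{proof}
Put $\xi:=\langle v\rangle_{y,3r}$. For test functions $\varphi$ supported in $B(y,3r)$ we have
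\[
\mathfrak{a}[v-\xi,\varphi]=\int_\Omega(\cA v-\xi d_0)\varphi-\xi\,\mathbf{b}\cdot\nabla\varphi\dd x.
\]
Cover $\Omega(y,2r)$ by balls whose radii are small multiples of $r$. Near $\Gamma$, flattening and even reflection turn the equation into an interior one of the same type, as in \cite{nittka}. The claim then consists of the De Giorgi--Nash--Moser estimates \cite[Theorems 8.17 and 8.24]{gt}, in their usual form with the $L^1$-mean on the right, and of Caccioppoli's inequality.
\end{proof}

The next proposition is the source of the three cases in Theorem \ref{t.main}.

\begin{prop}\label{p.local}
There is $b_0\in(p',\infty)$ such that, in the situation of Lemma \ref{l.dg},
\[
r^{-n/b_0}\|v^*_r\|_{L^{b_0}(\Gamma(y,r))}\leq Cr^{-s}E(v;y,r).
\]
\end{prop}

\begin{proof}
Write $E:=E(v;y,r)$ and $\xi:=\langle v\rangle_{y,3r}$, and fix a small $\kappa>0$ depending on $\Omega$. By Lemma \ref{l.dg}, the radii $t\geq\kappa r/3$ contribute at most $Cr^{-s}E$ to $v_r^*$ on $\Gamma(y,r)$. For $z\in\Gamma(y,r)$ and $t\leq r/3$ the same lemma gives $\osc_{\Omega(z,t)}v\leq C\mo(v;z,3t)+C(t/r)E$. It is therefore enough to estimate either $v^*_{\kappa r}$ or $v^\#_{\kappa r}$. The following three cases cover (i)--(iii).
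\smallskip

\emph{Case 1: $d\geq3$ and $s\leq\frac12$.} Here $p'<2$, and we take any $b_0\in(p',2)$. By \eqref{eq.poincare}, for $z\in\Gamma(y,r)$,
\[
v^\#_{\kappa r}(z)^2\leq Cr^{1-2s}\sup_{t\leq r}t^{-n}\int_{\Omega(y,2r)\cap B(z,t)}|\nabla v|^2\dd x.
\]
By Vitali's covering lemma the supremum belongs to weak $L^1(\Gamma)$, with quasinorm at most $C\int_{\Omega(y,2r)}|\nabla v|^2\leq Cr^{n-1}E^2$. Kolmogorov's inequality gives the claim.
\smallskip

\emph{Case 2: $\cA=-\Delta$, and $d\geq3$ or $s=1$.} Again $p'<2$, and we take $b_0=2$. Let $\eta\in C_c^\infty(B(y,2r))$ be a standard cut-off function equal to $1$ on $B(y,3r/2)$, and put $w:=\eta(v-\xi)$ and $F:=\Delta w$. Then $\partial_\nu w=(v-\xi)\partial_\nu\eta$, and Lemma \ref{l.dg} yields
\[
\|\partial_\nu w\|_2\leq Cr^{n/2-1}E,\qquad\|F\|_{L^2(\Omega)}\leq Cr^{d/2-2}E.
\]
For $z\in\Gamma(y,4r)$ the Cauchy--Schwarz inequality gives
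\[
I_\Omega F(z)^2\leq Cr^{1/2}\int_{\Omega(y,2r)}|z-x|^{1/2-n}|F(x)|^2\dd x,
\]
while $I_\Omega F(z)\leq C|z-y|^{-n}\|F\|_{L^1(\Omega)}$ for the remaining $z$. Hence
\[
\|I_\Omega F\|_2\leq Cr^{1/2}\|F\|_{L^2(\Omega)}\leq Cr^{n/2-1}E.
\]
On $\Gamma(y,r)$ we have $v^\#_{\kappa r}\leq r^{1-s}\sup_{t\leq r_0}t^{-1}\mo(w;\cdot,t)$, so Lemma \ref{l.dk} gives the claim.
\smallskip

\emph{Case 3: $d=2$ and $s<1$.} Now $p'=1/s$. We may assume that $v$ is real and $E=1$. Cover $\Gamma(y,r)$ by a bounded number of short arcs. For each arc flatten the boundary, reflect, and rescale so that the arc becomes $(-1,1)\subset\R\subset\R^2$. By Lemma \ref{l.dg}, $v-\xi$ turns into a function $w$ on $B(0,4)$, even in $x_2$, with
\[
-\dv(\tilde a\nabla w)=F+\dv G,\qquad\|w\|_{C^{\alpha_0}}+\|F\|_{L^2}+\|G\|_{L^\infty}\leq C.
\]
The operator $\dv\tilde a\nabla$ is uniformly elliptic and commutes with the reflection.

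Consider first a nonconstant even solution $w_0$ of $\dv(\tilde a\nabla w_0)=0$ in the unit disc. Its stream function $w_1$ can be chosen odd, and $w_0+iw_1$ is quasiregular with distortion controlled by the ellipticity. Extend its Beltrami coefficient by zero, and let $\chi$ be the quasiconformal map of the plane with this coefficient which fixes $0$ and $1$. By uniqueness $\chi$ commutes with the reflection, so it is an increasing map on $\R$. By the Sto\"ilow factorization, $w_0\circ\chi^{-1}$ is harmonic on $\chi(B(0,1))$. Moreover, $\chi$ is quasisymmetric; see \cite[Chapters 3 and 5]{aim} for these facts. Thus $\chi(B(0,\frac12))$ has distance at least $c$ from the boundary of $\chi(B(0,1))$, and $w_0\circ\chi^{-1}$ is Lipschitz on $\chi(B(0,\frac12))$ with constant $C\osc_{B(0,1)}w_0$. Also, $\diam\chi(B(x,\tau))\leq C(\chi(x+\tau)-\chi(x))$ for real $x$. Integrating in $x$, we obtain
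\begin{equation}\label{eq.qc}
\int_{-1/4}^{1/4}\osc_{B(x,\tau)}w_0\dd x\leq C\tau\osc_{B(0,1)}w_0\qquad(0<\tau\leq\tfrac14).
\end{equation}

Now let $x\in(-2,2)$ and $\delta\leq1$. Let $w_0$ solve the homogeneous equation in $B(x,\delta)$ with the boundary values of $w$. Then $w_0$ is even, and $|w-w_0|\leq C\delta$ by \cite[Theorem 8.16]{gt} and scaling. The rescaled form of \eqref{eq.qc} yields
\[
\int_{x-\delta/4}^{x+\delta/4}\osc_{B(x',\tau\delta)}w\dd x'\leq C\tau\delta\osc_{B(x,\delta)}w+C\delta^2.
\]
Put $\Theta_j:=\int_{|x|<1+\tau^j}\osc_{B(x,\tau^j)}w\dd x$. Taking $\delta=\tau^j$ and integrating in $x$ gives
\[
\Theta_{j+1}\leq C_0\tau\Theta_j+C\tau^j
\]
with $C_0\geq2$ independent of $\tau$. Hence $\Theta_j\leq C_\tau(C_0\tau)^j$. Choose $b_0>1/s$ and $\eps>0$ such that $sb_0<1-\eps+\alpha_0(b_0-1)$, which is possible since $s<1$. Then choose $\tau$ with $C_0\leq\tau^{-\eps}$. Using the H\"older bound for $w$ we arrive at
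\[
\int_{-1}^1\sup_{t\leq1}\big(t^{-s}\osc_{B(x,t)}w\big)^{b_0}\dd x\leq C\sum_{j\geq0}\tau^{j(-sb_0+\alpha_0(b_0-1)+1-\eps)}\leq C.
\]
Transforming back gives the claim.
\end{proof}

We turn to inhomogeneous Neumann data. For $h\in Y$ and $r\leq r_0$ put
\[
P_th(x):=\int_\Gamma g_t(x,y)h(y)\dd\sigma(y),\qquad V_rh:=\int_0^{r^2}P_th\dd t.
\]
By the semigroup law, $P_th\in D(A_N)$ and $\cA P_th=-\partial_tP_th$. Covering $\Gamma$ by balls of radius $t\leq r_0$, we deduce from \eqref{eq.gauss} that
\begin{equation}\label{eq.P}
t^2|P_{t^2}h(x)|\leq C\sup_{y\in\Gamma}\Big(1+\frac{|x-y|}{t}\Big)^{-1}t^{1-n}\int_{\Gamma(y,t)}|h|\dd\sigma.
\end{equation}
If $h\in Y_K$, then \eqref{eq.weight}, applied at one point where the majorant is finite, gives
\begin{equation}\label{eq.morrey}
t^{1-n}\int_{\Gamma(y,t)}|h|\dd\sigma\leq C_ht^{1/K}\qquad(y\in\Gamma,\ t\leq1).
\end{equation}
Thus the integral defining $V_rh$ converges in $C(\Ob)$. We also note that $\|V_rh\|_{L^1(\Omega)}\leq Cr^2\|h\|_1$.

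\begin{lem}\label{l.V}
For $h\in Y$ we have $V_rh\in D$, $\cA V_rh=-P_{r^2}h$ and $\partial_\nu V_rh=h$.
\end{lem}

\begin{proof}
The functions $w_\delta:=\int_\delta^{r^2}P_th\dd t$ converge uniformly to $V_rh$ as $\delta\to0$, and
\[
\mathfrak{a}[w_\delta,\varphi]=\int_\Omega(P_\delta h-P_{r^2}h)\varphi\dd x\qquad(\varphi\in H^1(\Omega)).
\]
Since $P_\delta h$ is bounded in $L^1(\Omega)$, the choice $\varphi=\overline{w_\delta}$ shows that $w_\delta$ is bounded in $H^1(\Omega)$. Hence it converges weakly in that space. For $\varphi\in C(\Ob)$ we have $\int_\Omega(P_\delta h)\varphi\dd x\to\int_\Gamma h\varphi\dd\sigma$, because the transposed semigroup is strongly continuous on $C(\Ob)$. The claim follows.
\end{proof}

\begin{prop}\label{p.V}
Let $1<q\leq b<b_0$ with $\frac1b=\frac1q-\frac1p$. If $r\leq r_0$ and $h\in Y$ vanishes outside $\Gamma(y,3r)$, then
\[
\|(V_rh)^\#_r\|_b\leq C\|h\|_q.
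\]
\end{prop}

\begin{proof}
Let $s<1$ and put $v_t:=t^2P_{t^2}h$. For $R\leq r$ we have $V_rh=V_Rh+2\int_R^rv_t\dd t/t$, and by \eqref{eq.gauss}
\[
R^{-s}\langle|V_Rh|\rangle_{z,R}\leq CR^{1-s-n}\int_\Gamma e^{-c|z-z'|^2/R^2}|h(z')|\dd\sigma(z')\leq CIh(z).
\]
Therefore
\[
(V_rh)^\#_r\leq CIh+2Q,\qquad\text{where}\quad Q:=\int_0^r(v_t)^*_t\,\frac{\mathrm{d}t}{t}.
\]
Again by \eqref{eq.gauss}, $E(v_t;z,t)\leq Ct^{1-n}\int_\Gamma e^{-c|z-z'|^2/t^2}|h(z')|\dd\sigma(z')$. As $1-s-n<0$, it follows that
\[
\int_0^rt^{-s}E(v_t;z,t)\frac{\mathrm{d}t}{t}\leq CIh(z).
\]
Let $0\leq\varphi\in L^{b'}(\Gamma)$ and put $\psi:=(M\varphi^{b_0'})^{1/b_0'}$. Since $b'>b_0'$ we have $\|\psi\|_{b'}\leq C\|\varphi\|_{b'}$. Fubini's theorem, H\"older's inequality and Proposition \ref{p.local} give
\begin{align*}
\int_\Gamma\varphi\,(v_t)^*_t\dd\sigma&\leq C\int_\Gamma\Big(t^{-n}\int_{\Gamma(z,t)}\varphi\,(v_t)^*_t\dd\sigma\Big)\dd\sigma(z)\\
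&\leq C\int_\Gamma\psi(z)\,t^{-s}E(v_t;z,t)\dd\sigma(z).
\end{align*}
Hence $\int\varphi Q\dd\sigma\leq C\int\psi\,Ih\dd\sigma\leq C\|\varphi\|_{b'}\|h\|_q$, which proves the claim.

Now let $s=1$, so that $\cA=-\Delta$ and $b=q<2$. By \eqref{eq.gauss},
\[
I_\Omega P_{r^2}h(z)\leq C(r+|z-y|)^{-n}\|h\|_1.
\]
The $L^q$-norm of the right-hand side is at most $Cr^{n/q-n}\|h\|_1\leq C\|h\|_q$. For bounded $h$ the claim thus follows from Lemmas \ref{l.dk} and \ref{l.V}. For general $h$, truncate and use Fatou's lemma.
\end{proof}

\section{An a priori estimate}\label{s.apriori}

Throughout this section $K$ is fixed and so large that $1+|\beta|\in Y_K$. Constants may depend on $K$. We choose $q\in(1,q_K]$ so close to $1$ that the number $b$ defined by $\frac1b=\frac1q-\frac1p$ lies in $(p',b_0)$, and we fix $0<\alpha<\min\{\alpha_0,s,1/K\}$. For functions on $\Gamma$ we set
\begin{align*}
\cN h(z)&:=\sup_{y\in\Gamma,\,r>0}\Big(1+\frac{|y-z|}{r}\Big)^{\alpha-s}r^{-n/b}\|h\|_{L^q(\Gamma(y,r))},\\
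\cM w(z)&:=\sup_{y\in\Gamma,\,r>0}\Big(1+\frac{|y-z|}{r}\Big)^{\alpha-s}r^{-n/b}\|w\|_{L^b(\Gamma(y,r))}.
\end{align*}
Both operators are sublinear and monotone, and $\cM\one\leq C$. Since $n/q=n/b+1-s$, H\"older's inequality gives
\begin{gather}
\cN(mw)\leq\|m\|_p\,\cM w,\label{eq.holder}\\
t^{1-n}\int_{\Gamma(y,t)}|h|\dd\sigma\leq Ct^\alpha(t+|y-z|)^{s-\alpha}\cN h(z).\label{eq.N}
\end{gather}

\begin{lem}\label{l.weights}
\begin{enumerate}[\upshape(a)]
\item If $\omega\in\cW_K$, then $w:=\cN\omega$ belongs to $L^b(\Gamma)$ and satisfies $\cM w\leq Cw$.
\item Let $0\leq W\in L^b(\Gamma)$ satisfy $\cM W\leq C_0W$ almost everywhere, and let $m\in L^p(\Gamma)$. Then $mW\in Y_{K'}$, where $K'$ depends only on $C_0$, $\Omega$ and the exponents.
\end{enumerate}
\end{lem}

\begin{proof}
(a) We first show that $\cN\omega\asymp M_{1-s}\omega$. The bound $M_{1-s}\omega\leq C\cN\omega$ is \eqref{eq.N} with $y=z$. Conversely, let $r\leq\diam\Omega$ and $R:=r+|y-z|$. Apply \eqref{eq.weight} at each point of $\Gamma(z,R)$ and average. Together with \eqref{eq.rh} this gives
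\[
r^{-n/b}\|\omega\|_{L^q(\Gamma(y,r))}\leq Cr^{1-s}\Big(\frac Rr\Big)^{1-\alpha}R^{-n}\int_{\Gamma(z,R)}\omega\dd\sigma\leq C\Big(\frac Rr\Big)^{s-\alpha}M_{1-s}\omega(z).
\]
For larger $r$ use $\|\omega\|_q\leq C\|\omega\|_1\leq CM_{1-s}\omega(z)$. This proves the equivalence, and in particular $w\in L^b(\Gamma)$.

On $\Gamma(y,r)$ we have
\[
M_{1-s}\omega\leq M_{1-s}(\omega\one_{\Gamma(y,2r)})+\sup_{t\geq r}t^{1-s-n}\int_{\Gamma(y,2t)}\omega\dd\sigma.
\]
By the $L^q$--$L^b$ bound for $M_{1-s}$ and by \eqref{eq.N}, each term on the right has norm at most $Cr^{n/b}(1+|y-z|/r)^{s-\alpha}\cN\omega(z)$ in $L^b(\Gamma(y,r))$. Thus $\cM w\leq Cw$.

(b) As $b'<p$, H\"older's inequality and Lemma \ref{l.cr} show that for almost every $z$ and all $y,r$
\[
r^{-n}\int_{\Gamma(y,r)}\tilde mW\dd\sigma\leq CC_0\big(1+|y-z|/r\big)^{(1-s)+(s-\alpha)}\tilde m(z)W(z).
\]
So $\tilde mW$, set equal to $\infty$ on a null set, is a majorant of the required kind.
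\end{proof}

The following estimate holds for all $u\in D$, regardless of any boundary condition.

\begin{prop}\label{p.linear}
Let $u\in D$, $h:=\partial_\nu u$ and $0<\rho\leq r_0$. Put
\[
U:=\rho^{-s}\big(\|u\|_\infty+\rho^2\|\cA u\|_\infty\big).
\]
Then, for all $y\in\Gamma$ and $r>0$,
\begin{equation}\label{eq.L2}
r^{-n/b}\|u^\#\|_{L^b(\Gamma(y,r))}\leq C\Big(\sup_{t\geq r}t^{-s}\osc_{\Omega(y,t)}u+U+r^{-n/b}\|h\|_{L^q(\Gamma(y,4r))}\Big).
\end{equation}
Moreover, at every point of $\Gamma$,
\begin{equation}\label{eq.L1}
u^*+\cM u^\#\leq C\big(u^\#+\cN h+U\big).
\end{equation}
\end{prop}

\begin{proof}
We will use that $E(u;y,t)\leq\mo(u;y,3t)+t^sU$ for $t\leq\rho$, and that $\osc_{\Omega}u\leq2t^sU$ for $t\geq\rho$.

Let $r\leq\rho$, $h_0:=h\one_{\Gamma(y,3r)}$ and $v:=u-V_rh_0$. Then $\partial_\nu v=0$ on $\Gamma(y,3r)$. By Lemma \ref{l.V} and \eqref{eq.gauss},
\[
E(V_rh_0;y,r)\leq Cr^{1-n}\|h_0\|_1\leq Cr^{s-n/b}\|h_0\|_q.
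\]
On $\Gamma(y,r)$ we have
\[
u^\#\leq v^*_r+(V_rh_0)^\#_r+\sup_{t\geq r}t^{-s}\osc_{\Omega(y,2t)}u.
\]
Propositions \ref{p.local} and \ref{p.V} now give \eqref{eq.L2}, even with $3r$ in place of $4r$. For $r=\rho$ the supremum in \eqref{eq.L2} is at most $2U$. If $r>\rho$, cover $\Gamma(y,r)$ by at most $C(r/\rho)^n$ balls of radius $\rho$ with $\rho$-separated centers in $\Gamma(y,r)$, and add the $b$-th powers of the estimates for these balls. Since $q\leq b$, this yields \eqref{eq.L2}.

To prove \eqref{eq.L1}, fix $z\in\Gamma$ and put $G:=u^\#(z)+\cN h(z)+U$. From \eqref{eq.P} and \eqref{eq.N} we obtain
\[
|V_th(x)|+t^2|P_{t^2}h(x)|\leq Ct^\alpha(t+|x-z|)^{s-\alpha}\cN h(z)\qquad(x\in\Ob,\ t\leq r_0).
\]
Apply Lemma \ref{l.dg} to $u-V_th$. For $y\in\Gamma$, $t\leq\rho$ and $0<\tau\leq1$ it gives
\begin{equation}\label{eq.step}
\osc_{\Omega(y,\tau t)}u\leq C\tau^{\alpha_0}\mo(u;y,3t)+Ct^\alpha(t+|y-z|)^{s-\alpha}G.
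\end{equation}
For $t>\rho$ this inequality is trivial. Taking $y=z$ and $\tau=1$ we find $u^*(z)\leq CG$.

Next let $y$ and $r$ be arbitrary, and put $R:=r+|y-z|$ and $\phi(t):=\osc_{\Omega(y,t)}u$. Then $\phi(3R)\leq(4R)^su^*(z)\leq CR^sG$, and by \eqref{eq.step}
\[
\phi(\tau t)\leq C\tau^{\alpha_0}\phi(3t)+Ct^\alpha R^{s-\alpha}G\qquad(t\leq R).
\]
Fix $\tau$ with $C\tau^{\alpha_0}\leq\frac12(\tau/3)^\alpha$ and iterate. This yields $\phi(r)\leq Cr^\alpha R^{s-\alpha}G$, that is,
\[
r^{-s}\osc_{\Omega(y,r)}u\leq C\big(1+|y-z|/r\big)^{s-\alpha}G.
\]
Inserting this into \eqref{eq.L2} proves $\cM u^\#(z)\leq CG$.
\end{proof}

We now bring in the jump kernel. Let $Z_K$ be the set of all $u\in D$ such that $\partial_\nu u\in Y_K$ and
\[
|\partial_\nu u(z)|\leq\int|u(x)-u(z)|\,|\mu(z)|(\mathrm{d}x)+|\beta(z)|\,\|u\|_\infty\qquad\text{for almost all }z\in\Gamma.
\]
Let $m^{(k)}$ be the moment of order $s$ of $\mu-\mu_k$. Then
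\[
\delta_k:=\|m^{(k)}\|_p\to0,
\]
by dominated convergence if $s<1$ and by \eqref{eq.ui} if $s=1$. Finally, put
\[
[h]_\rho:=\sup_{y\in\Gamma,\ t\leq\rho}\Big(\frac\rho t\Big)^\alpha t^{1-n}\int_{\Gamma(y,t)}|h|\dd\sigma.
\]

\begin{prop}\label{p.apriori}
\begin{enumerate}[\upshape(a)]
\item For every $\eps>0$ there is $\rho_\eps>0$ such that
\[
[\partial_\nu u]_\rho\leq\eps\big(\|u\|_\infty+\rho^2\|\cA u\|_\infty\big)\qquad(u\in Z_K,\ \rho\leq\rho_\eps).
\]
\item For every $u\in Z_K$ there is a function $W\geq0$ such that $u^*+\cM W\leq CW$ almost everywhere and $\|W\|_b\leq C(\|u\|_\infty+\|\cA u\|_\infty)$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $u\in Z_K$ and $h:=\partial_\nu u$. Choose $\omega,\omega_0\in\cW_K$ with $|h|\leq\omega$ and $1+|\beta|\leq\omega_0$, where $\omega_0$ does not depend on $u$. Put $w:=\cN\omega$ and $w_0:=\cN\omega_0$. We have no bound on the size of $w$, and our first task is to eliminate it.

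Let $k\in\N$ and $\rho\leq r_0$, and let $U$ be as in Proposition \ref{p.linear}. The constants below depend neither on $k$ nor on $\rho$. Since $|h|\leq m^{(k)}u^*+2k^2\|u\|_\infty\omega_0$, inequality \eqref{eq.holder} gives
\begin{equation}\label{eq.nonlinear}
\cN h\leq\delta_k\cM u^*+2k^2\|u\|_\infty w_0.
\end{equation}
Put
\[
W:=u^\#+U+4k^2\|u\|_\infty w_0
\]
and suppose that, for some $\eta>0$,
\begin{equation}\label{eq.eta}
\cN h\leq W+\eta w.
\end{equation}
This is certainly true for $\eta=1$. By \eqref{eq.L1} it implies $u^*+\cM u^\#\leq C(W+\eta w)$. Lemma \ref{l.weights}(a) then gives first $\cM W\leq C(W+\eta w)$ and next $\cM u^*\leq C(W+\eta w)$. Thus, with a constant $C_1$ independent of $\eta$,
\begin{equation}\label{eq.all}
u^*+\cM W+\cM u^*\leq C_1(W+\eta w).
\end{equation}
Let $k$ be so large that $C_1\delta_k\leq\frac12$. Then \eqref{eq.nonlinear} and \eqref{eq.all} yield \eqref{eq.eta} with $\eta/2$ in place of $\eta$. By induction, \eqref{eq.all} holds for all $\eta=2^{-j}$. As $w$ is finite almost everywhere, it holds almost everywhere with $\eta=0$. In particular,
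\begin{equation}\label{eq.Nh}
\cN h\leq C_1\delta_kW+2k^2\|u\|_\infty w_0\qquad\text{almost everywhere.}
\end{equation}

Fix $y\in\Gamma$ and put $X:=\rho^{-n/b}\|\cN h\|_{L^b(\Gamma(y,\rho))}$. This number is finite because $\cN h\leq w$. The definition of $\cN$ shows that $\rho^{-n/b}\|h\|_{L^q(\Gamma(y,4\rho))}\leq CX$. Since $\cM w_0$ is finite at some point, we also have $\rho^{-n/b}\|w_0\|_{L^b(\Gamma(y,\rho))}\leq C\rho^{\alpha-s}$. Hence \eqref{eq.L2} with $r=\rho$ gives
\begin{equation}\label{eq.W}
\rho^{-n/b}\|W\|_{L^b(\Gamma(y,\rho))}\leq C\big(U+X+k^2\rho^{\alpha-s}\|u\|_\infty\big).
\end{equation}
Combining this with \eqref{eq.Nh}, we find $X\leq C\delta_k(U+X)+Ck^2\rho^{\alpha-s}\|u\|_\infty$. For large $k$ the term containing $X$ can be absorbed, so that
\begin{equation}\label{eq.X}
\rho^sX\leq C(\delta_k+k^2\rho^\alpha)\big(\|u\|_\infty+\rho^2\|\cA u\|_\infty\big).
\end{equation}
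By \eqref{eq.N}, $t^{1-n}\int_{\Gamma(y,t)}|h|\dd\sigma\leq C(t/\rho)^\alpha\rho^sX$ for $t\leq\rho$. Choosing first $k$ and then $\rho_\eps$ proves (a). For (b), fix one admissible $k$ and $\rho=r_0$, and use \eqref{eq.all} with $\eta=0$, \eqref{eq.W} and \eqref{eq.X}.
\end{proof}

\section{Non-local boundary conditions}\label{s.gen}

We can now prove the generation theorem. Write $A_k:=A_{\beta,\mu_k}$ and $A:=A_\infty:=A_{\beta,\mu}$. Let $\Phi_k$ be the operator in \eqref{eq.bc} formed with $\mu_k$, and let $\Phi_\infty:=\Phi$.

\begin{proof}[Proof of Theorem \ref{t.main}]
Fix a positive $\theta$ smaller than the angle of the Neumann semigroup, and fix $K_0$ with $1+|\beta|\in Y_{K_0}$.
\smallskip

\emph{Step 1: The sectorial estimate.} Let $K\geq K_0$ and choose the exponents as in Section \ref{s.apriori}. For $\lambda\in\Sigma_\theta(R)$ with $R$ large, $\rho:=|\lambda|^{-1/2}$ and $h\in Y$, put
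\[
S_\lambda h:=V_\rho h-R(\lambda,A_N)\big(\lambda V_\rho h-P_{\rho^2}h\big).
\]
By Lemma \ref{l.V}, this is the unique $v\in D$ with $\lambda v+\cA v=0$ and $\partial_\nu v=h$. By \eqref{eq.P},
\begin{equation}\label{eq.S}
\|S_\lambda h\|_\infty\leq C[h]_\rho.
\end{equation}
Let $u\in Z_K$ and $f:=\lambda u+\cA u$. Then $u=R(\lambda,A_N)f+S_\lambda\partial_\nu u$. If $\rho\leq\rho_\eps$, Proposition \ref{p.apriori}(a) bounds the last term by $C\eps(2\|u\|_\infty+\|f\|_\infty/|\lambda|)$. Hence there is $R_K$ such that
\begin{equation}\label{eq.sector}
|\lambda|\,\|u\|_\infty\leq C\|f\|_\infty,\qquad|\lambda|\,\|u-R(\lambda,A_N)f\|_\infty\leq o(1)\|f\|_\infty
\end{equation}
for all $u\in Z_K$ and $\lambda\in\Sigma_\theta(R_K)$. Here $o(1)\to0$ as $|\lambda|\to\infty$, uniformly in $u$.
\smallskip

\emph{Step 2: The truncated problems.} Let $k\in\N$. We have
\[
|\Phi_ku-\beta u|\leq2k^2(1+|\beta|)\|u\|_\infty\qquad(u\in C(\Ob)).
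\]
In particular $D(A_k)\subset Z_{K_0}$. By \eqref{eq.morrey} and \eqref{eq.S}, the map $u\mapsto S_\lambda(\Phi_ku-\beta u)$ is a strict contraction on $C(\Ob)$ for large real $\lambda$. The equation $(\lambda-A_k)u=f$ is equivalent to $u=R(\lambda,A_N)f+S_\lambda(\Phi_ku-\beta u)$, so these $\lambda$ lie in the resolvent set of $A_k$. The set $\Sigma_\theta(R_{K_0})$ is connected, and by \eqref{eq.sector} the resolvent cannot blow up on it. It is therefore contained in the resolvent set of every $A_k$, and on it $\|\lambda R(\lambda,A_k)\|\leq C$ uniformly in $k$.
\smallskip

\emph{Step 3: Compactness.} Let $K\geq K_0$ and let $k_j\to\infty$ in $\N\cup\{\infty\}$. Let $u_j\in D(A_{k_j})\cap Z_K$ be such that $u_j$ and $\cA u_j$ are bounded in $L^\infty(\Omega)$. We claim that a subsequence converges uniformly to some $u\in D(A)\cap Z_{K'}$, with $\cA u_j\to\cA u$ weakly$^*$. The number $K'\geq K$ does not depend on the sequence.

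Since $R(\lambda,A_N)$ is compact, the second estimate in \eqref{eq.sector} shows that $(u_j)$ is totally bounded in $C(\Ob)$. Let $W_j$ be given by Proposition \ref{p.apriori}(b). Then $u_j^*$ is bounded in $L^b(\Gamma)$, so $\partial_\nu u_j$ is bounded in $L^1(\Gamma)$. Testing with $\overline{u_j}$ shows that $u_j$ is bounded in $H^1(\Omega)$. Along a subsequence, $u_j\to u$ uniformly and weakly in $H^1(\Omega)$, and $\cA u_j\to\cA u$ weakly$^*$.

By Fatou's lemma, $W:=\liminf W_j$ belongs to $L^b(\Gamma)$ and satisfies $u^*+\cM W\leq CW$ almost everywhere. Thus the integral $\Phi u$ converges absolutely almost everywhere, and $\Phi u-\beta u\in Y_{K'}$ by Lemma \ref{l.weights}(b). For $k\leq k_j$ we have
\[
\|\Phi_{k_j}u_j-\Phi u\|_q\leq\|\Phi_k(u_j-u)\|_q+\delta_k\big(\|u_j^*\|_b+\|u^*\|_b\big).
\]
Letting $j\to\infty$ and then $k\to\infty$, we see that $\partial_\nu u_j\to\Phi u-\beta u$ in $L^1(\Gamma)$. We may therefore pass to the limit in Definition \ref{d.Y}, and the claim follows.
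\smallskip

\emph{Step 4: Generation.} Let $K_1$ be the number $K'$ belonging to $K_0$. Given $f\in L^\infty(\Omega)$ and $\lambda\in\Sigma_\theta(R_{K_0})$, apply Step 3 to the sequence $R(\lambda,A_k)f$. This produces a solution of $(\lambda-A)u=f$ in $D(A)\cap Z_{K_1}$.

An arbitrary $u\in D(A)$ lies in $Z_K$ for some $K\geq K_1$. Take a real $\lambda\geq\max\{R_{K_0},R_K\}$ and $\tilde u\in D(A)\cap Z_{K_1}$ with $(\lambda-A)\tilde u=(\lambda-A)u$. The difference $u-\tilde u$ belongs to $D(A)$ and has its conormal derivative in $Y_K$. It thus lies in $Z_K$ and vanishes by \eqref{eq.sector}. This proves $D(A)\subset Z_{K_1}$.

Consequently, for $\lambda\in\Sigma_\theta(\max\{R_{K_0},R_{K_1}\})$ the operator $\lambda-A$ is bijective and $\|\lambda R(\lambda,A)\|\leq C$. So $A$ generates a holomorphic semigroup $T$. As $\theta$ was arbitrary, (a) follows; for the Neumann Laplacian the angle is $\pi/2$ by \cite{ouhabaz} and duality. By \eqref{eq.sector}, $\lambda R(\lambda,A)f\to f$ as $\lambda\to\infty$ for every $f\in C(\Ob)$, because this is true for $A_N$. Hence $\overline{D(A)}=C(\Ob)$, which gives the assertions about the restriction.
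\smallskip

\emph{Step 5: The strong Feller property and approximation.} Let $\lambda$ be as at the end of Step 4, let $f_j\to f$ weakly$^*$ in $L^\infty(\Omega)$ and let $k_j\to\infty$ in $\N\cup\{\infty\}$. Step 3 and the injectivity of $\lambda-A$ show that
\[
R(\lambda,A_{k_j})f_j\to R(\lambda,A)f\qquad\text{uniformly on }\Ob.
\]
Bounded sequences in $L^\infty(\Omega)$ have weak$^*$ convergent subsequences. It follows that $R(\lambda,A)$ is compact and that $R(\lambda,A_k)\to R(\lambda,A)$ in operator norm. The contour integral for the semigroups and the uniform bound of Step 2 now give (b). The operator $T(t)=[(\lambda-A)T(t)]R(\lambda,A)$ is compact, has values in $C(\Ob)$, and maps weak$^*$ convergent sequences to uniformly convergent ones. In particular it is strong Feller.
\smallskip

\emph{Step 6: Positivity.} By (b) it suffices to prove (c) for $A_k$. We show that for large real $\lambda$, depending on $k$, a real function $u\in D$ with
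\[
\lambda u+\cA u\leq0,\qquad\partial_\nu u\leq\Phi_ku-\beta u
\]
satisfies $u\leq0$. Put $\psi:=\|u^+\|_\infty S_\lambda(k^2+|\beta|)$. Since $\mathfrak{a}+\lambda$ is coercive, testing with $\psi^-$ gives $\psi\geq0$. At boundary points with $u>\psi$ we have $u>0$ and hence $\partial_\nu u\leq\partial_\nu\psi$. Testing with $(u-\psi)^+$ therefore gives $u\leq\psi$. For large $\lambda$ we have $\|\psi\|_\infty\leq\frac12\|u^+\|_\infty$, so $u^+=0$.

It follows that $R(\lambda,A_k)\geq0$. If $\cA=-\Delta$ and $\beta\geq0$, we may also take $u=\lambda R(\lambda,A_k)\one-\one$ and obtain $\lambda R(\lambda,A_k)\one\leq\one$. The Post--Widder formula \cite[Theorem 1.7.7]{abhn} transfers both properties to the semigroup.
\end{proof}

\section{Optimality of the assumptions}\label{s.sharp}

Let $\HH:=\{x\in\R^d:x_d>0\}$ and $B_R:=B(0,R)$. The examples for Theorem \ref{t.sharp} are assembled from approximate eigenfunctions.

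For $k\geq4$ put $H_k:=\HH\cap B_{2k}$. A \emph{$k$-model} is a triple $(a,\mu,u)$ on $H_k$ with the following properties.
\begin{itemize}
\item The matrix $a$ is symmetric, bounded and uniformly elliptic, and equals the identity outside $B_1$. We put $\cA:=-\dv a\nabla$.
\item The norms $\|\mu(z)\|$ are bounded, $\mu(z)=0$ for $z\notin B_1$, and each $\mu(z)$ is concentrated on $B_1$.
\item The function $u\in H^1(H_k)\cap C(\overline{H_k})$ satisfies $\partial_\nu u=\Phi u$ on the flat part of the boundary and $\|u+\cA u\|_\infty\leq1/k$. The maximum of $|u|$ equals $1$ and is attained in $\overline{B_1}$.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{t.sharp}]
Suppose that a $k$-model is given for each $k\geq4$, with ellipticity bounds independent of $k$. Multiply $u$ by a standard radial cut-off function which equals $1$ on $B_{k/2}$ and vanishes outside $B_k$. On the intermediate annulus $|\nabla u|\leq C$, by reflection and the interior gradient estimate. The product $\tilde u$ thus satisfies the boundary condition, $\|\tilde u\|_\infty=1$ and $\|\tilde u+\cA\tilde u\|_\infty\leq C/k$.

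Choose disjoint balls $B(z_k,2kr_k)$, centered on the flat part of $\partial\Omega$ and not meeting the curved part. The radii $r_k$ may be taken as small as we wish. Transport the $k$-th model by $x\mapsto z_k+r_kx$ and multiply its measures by $1/r_k$. This multiplies $\|m_s\|_p$ by
\begin{equation}\label{eq.scaling}
r_k^{\,s-1+n/p}.
\end{equation}
Outside these balls let $a$ be the identity and $\mu=0$. The transported functions $\tilde u_k$ belong to $D(A_{0,\mu})$, have bounded conormal derivative, and satisfy
\[
\|(\lambda_k-A_{0,\mu})\tilde u_k\|_\infty\leq\frac Ck\lambda_k\|\tilde u_k\|_\infty,\qquad\lambda_k:=r_k^{-2}\to\infty.
\]
This is incompatible with the resolvent bound for a generator. It remains to find models with suitable moments.
\smallskip

(a) Let $G$ be the Bessel kernel, that is, the decaying fundamental solution of $1-\Delta$ on $\R^d$. Let $h\geq0$ be a nonzero bounded function on $\partial\HH$ supported in $B_1$. The function $u(x):=2\int G(x-y)h(y)\dd\sigma(y)$ satisfies $u-\Delta u=0$ in $\HH$ and $\partial_\nu u=h$. Since $G$ is radially decreasing, $u$ attains its maximum in $\overline{B_1}$, and $u(0)>u(e)$ for $e:=e_d/2$. Put
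\[
\mu(z):=\frac{h(z)}{u(0)-u(e)}(\delta_0-\delta_e)\qquad(z\neq0).
\]
Then $\Phi u=h$. After normalizing $u$ we have a $k$-model for every $k$, with $\cA=-\Delta$.

If $s+n/p>1$, use a fixed $h$ and choose $r_k$ so that the numbers \eqref{eq.scaling} are summable. If $(s,p)=(1,\infty)$, a fixed $h$ gives a bounded moment $m_1$. Finally let $(s,p)=(0,n)$. We have $u(e)\leq C\|h\|_n$. On the other hand, $G$ does not belong to $L^{n'}(\partial\HH\cap B_1)$, so $u(0)/\|h\|_n$ can be made arbitrarily large. We may thus choose $h$ in the $k$-th model such that $\|m_0\|_n\leq2^{-k}$.
\smallskip

(b) It suffices to find, for all $k$ and $\eps>0$, a $k$-model with $m_s\leq\eps$ and a fixed matrix $a$. We can then arrange $m_s\leq2^{-k}$ on the $k$-th ball. As each model has a bounded kernel, this also ensures \eqref{eq.ui}.

Let $a$ and $v$ be as in Proposition \ref{p.rough} of the appendix and put $f:=v+\cA v$. Let $(x_i)$ be dense in $\HH\cap B_1$. For $N\in\N$ and $z\in\partial\HH\cap B_1$ let $x(z)$ be the first of the points $x_1,\dots,x_N$ which maximizes $|v(x)-v(z)|/|x-z|^s$. Put
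\[
\mu(z):=\pm\eps|x(z)-z|^{-s}\delta_{x(z)},
\]
with the sign of $v(x(z))-v(z)$. This kernel is bounded and has $m_s\leq\eps$. By \eqref{eq.rough} and monotone convergence we can fix $N$ such that
\begin{equation}\label{eq.large}
\int\Phi v\dd\sigma>k\|f\|_\infty|H_k|.
\end{equation}

We claim that there are $\zeta\in\mathbb{C}$ with $|\zeta|\leq1$ and a nonzero $u\in H^1(H_k)\cap C(\overline{H_k})$ such that $\partial_\nu u=\zeta\Phi u$ on $\partial H_k$ and $\|u+\cA u\|_\infty\leq\|u\|_\infty/k$. Suppose not. Let $Sh$ be the solution of $w+\cA w=0$, $\partial_\nu w=h$ on $H_k$. The operator $S\colon L^\infty(\partial H_k)\to C(\overline{H_k})$ is compact, since it maps boundedly into a H\"older space \cite[Theorem 3.14]{nittka}. For $|\zeta|\leq1$ the operator $1-\zeta S\Phi$ is injective by our supposition, hence invertible. The function
\[
u_\zeta:=(1-\zeta S\Phi)^{-1}v
\]
depends holomorphically on $\zeta$ and satisfies $u_\zeta+\cA u_\zeta=f$ and $\partial_\nu u_\zeta=\zeta\Phi u_\zeta$. Again by our supposition, $\|u_\zeta\|_\infty\leq k\|f\|_\infty$. Cauchy's estimate at $\zeta=0$ yields $\|S\Phi v\|_\infty\leq k\|f\|_\infty$. But testing with $\one$ gives $\int_{H_k}S\Phi v\dd x=\int\Phi v\dd\sigma$, which contradicts \eqref{eq.large}.

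Multiply the function $u$ from the claim by a constant so that $\|u\|_\infty=\max\Re u=1$. If the maximum of $|u|$ were not attained in $\overline{B_1}$, there would be $\gamma\in(1/k,1)$ with $|u|\leq\gamma$ on $\overline{B_1}$. Testing the equation with $(\Re u-\gamma)^+$ would then give $\Re u\leq\gamma$ everywhere, which is false. So $(a,\zeta\mu,u)$ is a $k$-model.
\end{proof}

Beyond the critical line, positivity of the measures does not help.

\begin{prop}\label{p.fork}
Let $\Omega=\HH\cap B_1$, $\beta=0$ and $s+n/p>1$. There is a kernel of positive measures with $m_s\in L^p(\Gamma)$ such that no realization of $\Delta$ on functions in $H^1(\Omega)\cap C(\Ob)$ satisfying \eqref{eq.bc} generates a contraction semigroup on $C(\Ob)$.
\end{prop}

\begin{proof}
For $j\geq1$ put $z_j^\pm:=\pm2^{-j}e_1$ and $r_j:=2^{-j-2}$. Let $N$ be large. For $j\geq2$ and $z\in\Gamma(z_j^\pm,r_j)$ put $\mu(z):=Nj^2r_j^{-1}\delta_{z_{j-1}^\pm}$, and put $\mu(z):=0$ elsewhere. Then $\|m_s\|_p\leq CN\sum_jj^2r_j^{s-1+n/p}<\infty$.

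Let $u$ satisfy \eqref{eq.bc} and have bounded Laplacian. Rescale $\Omega(z_j^\pm,r_j)$ to the unit half ball. Then $w:=u-u(z_{j-1}^\pm)$ satisfies $\partial_\nu w+Nj^2w=0$ on the flat part. With $x=(x',x_d)$, the function
\[
\psi(x):=|x'|^2+(d+1)x_d-dx_d^2+\frac{d+1}{Nj^2}
\]
satisfies $-\Delta\psi=2$, as well as $\partial_\nu\psi+Nj^2\psi\geq0$ on the flat part and $\psi\geq1$ on the curved part. The weak maximum principle gives $|w(0)|\leq(2\|u\|_\infty+\|\Delta u\|_\infty)\psi(0)$. Summing over $j$ and using the continuity of $u$ at the origin, we obtain
\begin{equation}\label{eq.fork}
|u(z_1^+)-u(z_1^-)|\leq\frac CN\big(\|u\|_\infty+\|\Delta u\|_\infty\big).
\end{equation}

Suppose that a realization $L$ generates a contraction semigroup. Take $f\in C(\Ob)$ with $|f|\leq1$ and $f=\pm1$ on $\Omega(z_1^\pm,r_1)$, and let $u:=\lambda R(\lambda,L)f$. Then $\|u\|_\infty\leq1$ and $\|\Delta u\|_\infty\leq2\lambda$. The even extension of $u\mp1$ solves $\Delta w=\lambda w$ in $B(z_1^\pm,r_1)$. By the mean value formula for this equation, $|u(z_1^\pm)\mp1|\leq\frac12$ for some $\lambda$ depending only on $d$. This contradicts \eqref{eq.fork} if $N$ is large.
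\end{proof}

Finally, we show that the requirement $\partial_\nu u\in Y$ cannot be omitted from the domain, even for finite positive measures.

\begin{example}\label{ex.Y}
Let $\Omega:=\{re^{i\vartheta}:0<r<\frac12,\ |\vartheta|<\frac\pi2\}$, $\cA=-\Delta$ and $L:=\log(1/r)$. The harmonic function
\[
u(\zeta):=\Re\frac{1}{\log(1/\zeta)}=\frac{L}{L^2+\vartheta^2},\qquad u(0):=0,
\]
belongs to $H^1(\Omega)\cap C(\Ob)$. It satisfies \eqref{eq.bc} if we put $\beta:=-\partial_\nu u/u$ and $\mu:=0$ on the circular arc, and
\[
\beta:=0,\qquad\mu(z):=\frac{\pi}{|z|(L^2+\pi^2/4)}\,\delta_0
\]
on the straight part of the boundary. Hypothesis \ref{h.mu} holds for every $s\in(0,1]$. Near the origin $|\partial_\nu u|\asymp r^{-1}L^{-3}$, which belongs to no $L^q(\Gamma)$ with $q>1$. Hence $u\notin D(A_{\beta,\mu})$. The operator defined without the requirement $\partial_\nu u\in Y$ is thus a proper extension of a generator, and so it is not a generator.
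\end{example}

\appendix
\section{Neumann solutions with rough boundary values}

Here we construct the coefficients used for Theorem \ref{t.sharp}(b). In the plane we follow the idea of Caffarelli, Fabes and Kenig \cite{cfk} to pull back the Laplacian by a quasiconformal map, and we use a measure of the type introduced by Kahane \cite{kahane}.

\begin{prop}\label{p.rough}
Let $d\geq3$ and $\frac12<s\leq1$, or let $d=2$ and $s=1$. There are a bounded, symmetric, uniformly elliptic matrix $a$ on $\HH$, equal to the identity outside $B_1$, and a real function $v\in H^1(\HH)\cap C(\overline\HH)$ supported in $B_{1/2}$, such that $\dv(a\nabla v)\in L^\infty(\HH)$, $\partial_\nu v=0$ and
\begin{equation}\label{eq.rough}
\int_{\partial\HH\cap B_{1/2}}\ \sup_{x\in\HH\cap B_1}\frac{|v(x)-v(z)|}{|x-z|^s}\dd\sigma(z)=\infty.
\end{equation}
\end{prop}

\begin{proof}
It suffices to find $a$ and a compactly supported $v$ with $\dv(a\nabla v)$ bounded and $\partial_\nu v=0$ such that $v^*$ is not locally integrable on $\partial\HH$. Indeed, we may then rescale and replace $a$ by the identity away from the support of $v$.
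\smallskip

\emph{The case $d=3$.} Fix an integer $\Lambda$ with $\Lambda^{2s-1}>8$, and put $\ell:=\frac12\Lambda^{-2}$ and $Q:=[0,1]^3$. Divide the unit square into $\Lambda^4$ squares of side $\Lambda^{-2}$, and let $F_i$ be the concentric closed squares of side $\ell$. Divide it also into $\Lambda^4$ rectangles of size $\Lambda^{-1}\times\Lambda^{-3}$, and let $F_i'$ be the concentric closed rectangles with half these side lengths. Then $F_i'$ is a translate of $\diag(\Lambda,\Lambda^{-1})F_i$.

There is a smooth isotopy $(\Psi_\tau)_{0\leq\tau\leq1}$ of the plane, compactly supported in $(0,1)^2$, such that $\Psi_0$ is the identity and $\Psi_1$ maps each $F_i$ onto $F_i'$ by this affine map. To obtain it, shrink the squares towards their centers, translate them along non-colliding paths, and expand them affinely. Then extend the velocity field of this motion by a cut-off.

Let $\psi$ be an increasing diffeomorphism of $[0,\infty)$ with $\psi(t)=\Lambda^2t$ for $t\leq\ell$ and $\psi(t)=t$ for $t\geq\frac34$. Let $\eta\in C_c^\infty((0,1)^2)$ take values in $[0,1]$ and equal $1$ on all $F_i$. Let $\vartheta\colon[0,\infty)\to[0,1]$ be smooth, equal to $1$ on $[0,\frac12]$ and to $0$ on $[\frac34,\infty)$. Define $H$ as the map
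\[
(x',t)\mapsto\big(x',\,t+\eta(x')(\psi(t)-t)\big)\quad\text{followed by}\quad(x',t)\mapsto\big(\Psi_{\vartheta(t)}(x'),\,t\big).
\]
Then $H$ is an orientation preserving diffeomorphism of $\overline\HH$. It is the identity outside $Q$ and near the lateral and upper faces of $Q$. On each cube $Q_i:=F_i\times[0,\ell]$ it is affine with derivative $\diag(\Lambda,\Lambda^{-1},\Lambda^2)$.

Put $v_1:=H_1$ and $J_1:=\nabla H_2\times\nabla H_3$. The field $J_1$ is divergence free. It is tangential on $\partial\HH$, where $H_3$ vanishes. Moreover, $J_1\cdot\nabla v_1=\det H'>0$ and
\[
J_1=\nabla v_1=e_1\ \text{ outside }Q,\qquad J_1=\nabla v_1=\Lambda e_1\ \text{ on each }Q_i.
\]
This allows us to iterate. On $Q_i=y_i+\ell Q$ replace the pair $(v_1,J_1)$ by
\[
\Big(v_1(y_i)+\Lambda\ell\,v_1\big(\tfrac{x-y_i}{\ell}\big),\ \Lambda J_1\big(\tfrac{x-y_i}{\ell}\big)\Big),
\]
and continue in the same way. We obtain smooth pairs $(v_j,J_j)$, with $J_j$ divergence free and tangential, and $\Lambda^{4j}$ cubes of side $\ell^j$ on which $J_j=\nabla v_j=\Lambda^je_1$. The next step changes the pair only on these cubes. Hence $\|v_{j+1}-v_j\|_\infty\leq C(\Lambda\ell)^j$ and
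\[
\|\nabla v_{j+1}-\nabla v_j\|_{L^2}^2+\|J_{j+1}-J_j\|_{L^2}^2\leq C\Lambda^{2j}\Lambda^{4j}\ell^{3j}=C8^{-j}.
\]
The pairs therefore converge to a pair $(v,J)$ such that $v$ is continuous, $\nabla v$ and $J$ are square integrable on bounded sets, and $\int_\HH J\cdot\nabla\varphi\dd x=0$ for all $\varphi\in C_c^\infty(\R^3)$.

Each point of $\HH$ is affected by only finitely many steps. At every point, $(\nabla v,J)$ is thus a positive multiple of a value of $(\nabla v_1,J_1)$. Consequently,
\[
a:=\frac{J\otimes J}{J\cdot\nabla v}+\mathrm{Id}-\frac{\nabla v\otimes\nabla v}{|\nabla v|^2}
\]
takes its values in a compact set of positive definite symmetric matrices. Since $a\nabla v=J$, we have $\dv(a\nabla v)=0$ and $\partial_\nu v=0$.

On the lateral faces of a cube of generation $j$ we have $v=v_j$. So $v^*\geq(2\ell^j)^{-s}(\Lambda\ell)^j$ on the base of this cube. These bases have total area $4^{-j}$, whence
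\[
\int_{[0,1]^2}v^*\dd\sigma\geq\frac12\Big(\frac{\Lambda\ell^{1-s}}{4}\Big)^j\geq\frac12\Big(\frac{\Lambda^{2s-1}}{8}\Big)^j\to\infty.
\]
Finally, multiply $v$ by a cut-off function which is even in $x_3$ and equals $1$ near $Q$. Outside $Q$ we have $a=\mathrm{Id}$ and $v=x_1$, so the product has the required properties.
\smallskip

\emph{The case $d>3$.} Multiply the function just constructed by a cut-off function of the additional tangential variables, and extend $a$ by an identity block.
\smallskip

\emph{The case $d=2$, $s=1$.} Define a probability measure on $[0,1]$ by dividing the mass of each $4$-adic interval among its four quarters in the proportions $\frac14,\frac18,\frac38,\frac14$. It is singular, by the law of large numbers. Extend it by Lebesgue measure outside $[0,1]$. Since both outer proportions equal $\frac14$, the masses of adjacent $4$-adic intervals of equal length differ by a factor of at most $3$. The measure is therefore doubling. Its distribution function $\varphi$, normalized by $\varphi(0)=0$, is a quasisymmetric homeomorphism of $\R$ which is the identity outside $[0,1]$.

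The Beurling--Ahlfors extension $\chi$ of $\varphi$ is a quasiconformal homeomorphism of $\overline\HH$, see \cite{ba}. It is of class $C^1$ in $\HH$ and affine near each point of $\R\setminus[0,1]$. Let $\psi\in C_c^\infty(\R^2)$ be even in $x_2$ and equal to $x_1$ near $[0,1]\times\{0\}$. Put
\[
a:=(\det\chi')\big(\chi'^{\,T}\chi'\big)^{-1},\qquad v:=\psi\circ\chi.
\]
A change of variables shows that $\partial_\nu v=0$ and $\dv(a\nabla v)=(\det\chi')(\Delta\psi)\circ\chi$. The latter function is bounded, because $\Delta\psi$ vanishes near $[0,1]=\chi([0,1])$.

For $0\leq x<z<x'\leq1$ we have $\varphi(x')-\varphi(x)\leq(x'-x)v^*(z)$. Averaging over $z$ gives $\varphi(x')-\varphi(x)\leq\int_x^{x'}v^*\dd\sigma$. As $\varphi$ is not absolutely continuous, $v^*$ is not integrable over $[0,1]$.
\end{proof}

\end{document}
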